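# Universality classes of the real rank-3 tensor model without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuum limits of the real rank-3 tensor model with an arbitrary finite set of $O(N)^3$-invariant interactions, each with its canonical scaling. We prove that every leading Feynman graph is series-parallel, and that graphs suppressed by $N^{-\omega}$ have treewidth $O((1+\omega)^{3/2})$. Hence no tuning of the couplings produces an extended two- or three-dimensional geometry at fixed order in $1/N$. The large-$N$ two-point function is always algebraic. For positive weights the continuum limit always has the branched-polymer exponents $\gamma=1/2$ and $d_H=2$. We solve in closed form the 21-coupling model in which a fixed point for three-dimensional quantum gravity was conjectured. We also bound the integrated anomalous dimension of the untruncated flow, which excludes the four proposed fixed points throughout the domain of absolute convergence.

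## I. Introduction

Tensor models generate random triangulations in the way that matrix models generate random surfaces. To be useful for quantum gravity, such a model must have a universal continuum limit, and the geometry in that limit must be extended.

Eichhorn, Koslowski, Lumma and Pereira [1] searched for such limits in the real rank-3 model, using a functional Renormalization Group (FRG) flow in the tensor size. In a truncation with 21 quartic and sextic couplings they found four fixed-point candidates. Three exhibit dimensional reduction. The fourth has a nonzero tetrahedral coupling, and they tentatively conjectured that it is related to three-dimensional quantum gravity. Later studies treated rank 4 and the regulator dependence [2,3], and examined the Ward identities [4]. They also rely on approximations to the flow.

Exact results exist for particular interactions. Melonic interactions give branched polymers [5–7], and the quartic real model has the same susceptibility exponent [8]. Planar bipartite interactions were treated in [9]. Sextic interactions were analysed in [10–12], and the leading graphs of the general real sextic model were recently identified by Bardy, Krajewski, Muller and Tanasa [13]. Higher orders in $1/N$ are classified for specific models, e.g., [14,15]. For arbitrary interactions, the leading graphs are the "generalized melons" of Ferrari, Rivasseau and Valette [16]. They are characterized by a planarity condition [8,16], but to our knowledge their shape and critical behaviour have not been determined in general.

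In this paper we remove the restriction on the order and type of the interactions. The new ingredient is a parity obstruction: the three planar embeddings of a leading graph cannot coexist if the graph has a $K_4$ minor.

The paper is organized as follows. Sec. II sets up the theory space. Sec. III derives the obstruction and its geometric consequences (Theorem 1). Sec. IV reduces the large-$N$ limit to finitely many polynomial equations and determines the critical exponents (Theorems 2 and 3). Sec. V solves the model of [1] (Theorem 4). Sec. VI confronts its fixed points with the untruncated flow (Theorem 5). We conclude in Sec. VII.

## II. Theory space

### A. Field content and canonical dimension

The field is a real tensor $T_{abc}$ with indices from $1$ to $N$. An $O(N)^3$ invariant $O_b$ is encoded by a *bubble* $b$. This is a graph with $2p(b)$ vertices, called *ports*, one for each tensor. It has an edge of color $i$ for each contraction of two $i$-th indices. Bubbles may be non-bipartite, non-planar or disconnected.

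Let $f_{ij}(b)$ be the number of cycles with colors $i,j$, and let $f=f_{12}+f_{13}+f_{23}$. The action is

$$S[T]=\tfrac12 T_{abc}T_{abc}+\sum_{b\in B}g_b\,N^{d(b)}O_b(T),\qquad d(b)=3-\tfrac12\big(3p(b)+f(b)\big).\tag{1}$$

Here $B$ is any finite set of bubbles with $p\ge2$, and we put $\Delta=\max_B 2p(b)$. The exponent $d(b)$ is the canonical dimension of [1] and the optimal scaling of [8]. As usual, the large-$N$ limit is taken order by order in the couplings. The resulting series is then summed and analytically continued.

### B. Feynman graphs and their degree

A Feynman graph $H$ consists of *nodes* $v$, each carrying a bubble $b_v$, and of *lines*, which pair ports. A multitrace bubble is a single node. The words connected, loop, minor and treewidth refer to the multigraph of nodes and lines. In the dual triangulation each port is a tetrahedron.

Unpaired ports are *external*. A strand of color $i$ alternates between lines and edges of color $i$. Closed strands are *faces*, and their number is $F=F_1+F_2+F_3$. Open strands join external ports and form the *boundary bubble* $\partial H$. The degree of a connected graph is

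$$\omega(H)=d(\partial H)-F(H)-\sum_v d(b_v),\tag{2}$$

with $d(\emptyset)=3$. The amplitude is $\mathrm{wt}(H)\,N^{d(\partial H)-\omega(H)}$, where $\mathrm{wt}(H)=\prod_v(-g_{b_v})$. We call $H$ *leading* if $\omega(H)=0$. In Secs. II and III the nodes may carry any bubbles, whether or not they belong to $B$.

The *jacket* $J_{ij}$ is the ribbon graph with a disc for each $(ij)$-cycle of each node and a ribbon for each line. Let it have $c_{ij}$ components and total Euler genus $k_{ij}$. Form an incidence graph whose vertices are the nodes of $H$ and the components of $J_{ij}$, with one edge for each disc. This graph is connected. Let $h_{ij}\ge0$ be its cycle rank.

The following identity is known [8,16]. We include the proof because we need it with external ports.

**Lemma 1.** $2\omega(H)=\sum_{i<j}(k_{ij}+2h_{ij})$.

*Proof.* Let $H$ have $V$ nodes and $P$ lines, and let $J_{ij}$ have $D_{ij}=\sum_vf_{ij}(b_v)$ discs. The boundary components of $J_{ij}$ are the faces of colors $i$ and $j$ and the $(ij)$-cycles of $\partial H$. Thus

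$$D_{ij}-P+F_i+F_j+f_{ij}(\partial H)=2c_{ij}-k_{ij},\qquad h_{ij}=D_{ij}-V-c_{ij}+1 .$$

It follows that

$$k_{ij}+2h_{ij}=D_{ij}+P-F_i-F_j-f_{ij}(\partial H)-2V+2 .$$

Sum over the three pairs and use $\sum_vp(b_v)=P+p(\partial H)$. ∎

### C. Coarse graining

Let $K$ be a connected subgraph of $H$. Write $H/K$ for the graph in which $K$ is replaced by one node carrying $\partial K$. This is the operation by which RG flows generate effective interactions, cf. [17].

**Lemma 2.** $\omega(H)=\omega(K)+\omega(H/K)$.

*Proof.* Insert $\partial(H/K)=\partial H$ and $F(H)=F(K)+F(H/K)$ into (2). ∎

Degrees are non-negative, so connected subgraphs and contractions of leading graphs are leading. When we contract a connected *set of nodes*, we include all lines between them. The new node then has no loops.

## III. Geometry of the Feynman graphs

### A. A parity obstruction

**Lemma 3.** Let $H$ be leading and loopless, and suppose that any two of its lines lie on a common cycle. Then each jacket attaches all lines at a given node to the same disc, and thereby embeds $H$ in the sphere.

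*Proof.* Take two lines at a node $v$ and a cycle through both. The rest of this cycle gives a walk in the incidence graph which avoids $v$ and joins the jacket components of the two lines. If the lines were attached to different discs of $v$, these two discs would close a circuit in the incidence graph. This contradicts $h_{ij}=0$. Hence one component of $J_{ij}$ is a ribbon structure on all of $H$. It is planar because $k_{ij}=0$. ∎

Every face of color $i$ or $j$ bounds a region of this embedding. Conversely, a region that touches no node with external ports is bounded by such a face.

**Lemma 4.** Let $H$ be loopless with four pairwise adjacent nodes $v_0,v_1,v_2,v_3$. Suppose that all external ports, if any, lie on $v_0$. Then $\omega(H)\ge\frac12$.

*Proof.* Suppose that $\omega(H)=0$. By Lemma 3 each jacket embeds $H$ in the sphere.

Choose one line for each pair of nodes. These six lines divide the sphere into four triangles, one for each triple of nodes. Now add the remaining lines one at a time. Each splits a digon off a triangle or off another digon. Therefore exactly one region of the embedding is a triangle with corners $v_1,v_2,v_3$. It does not touch $v_0$, so it is bounded by a face.

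Let $n_i$ be the number of faces of color $i$ and length three through $v_1,v_2,v_3$. The three jackets give

$$n_1+n_2=n_1+n_3=n_2+n_3=1 .$$

Their sum is $2(n_1+n_2+n_3)=3$, which is impossible. Since $2\omega$ is a non-negative integer, the claim follows. ∎

### B. All orders in $1/N$

**Theorem 1.** Let $H$ be a connected vacuum graph of degree $\omega$, with arbitrary bubbles.

(a) If $\omega=0$, then $H$ has no $K_4$ minor. Equivalently, it is series-parallel, i.e., its treewidth is at most 2.

(b) In general, the treewidth of $H$ is at most $C(1+\omega)^{3/2}$, where $C$ is an absolute constant.

*Proof of (a).* Since $H$ is connected, the four branch sets of a $K_4$ minor can be enlarged to a partition of the nodes into connected sets. Contract these sets. Lemmas 2 and 4 give $\omega\ge\frac12$.

*Proof of (b).* We proceed in three steps.

*Genus.* The multigraph $H$ arises from $J_{ij}$ by identifying the discs that belong to the same node. Of these identifications, $c_{ij}-1$ join different surfaces and $h_{ij}$ add a handle. So $H$ has Euler genus at most $k_{ij}+2h_{ij}$. By Lemma 1, the best of the three jackets gives Euler genus at most $2\omega/3$.

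*Independent obstructions.* Suppose that $H$ contracts to a loopless graph consisting of a node $v_0$ and $\alpha$ triples of nodes. Suppose also that each triple forms a $K_4$ with $v_0$, and that no line joins different triples. The subgraph induced on $v_0$ and one triple satisfies Lemma 4. Contracting it leaves a graph of the same form with $\alpha-1$ triples. Lemma 2 therefore gives $\alpha\le2\omega$.

*Grids.* Suppose that $H$ has a grid minor with vertex set $\{0,\dots,3s\}^2$, $s\geq1$. Enlarge the branch sets to a partition and contract them. The vertices with a coordinate divisible by 3 form a connected set, which we contract to $v_0$. The remaining vertices form $m=s^2$ squares, all of whose corners are adjacent to $v_0$. Contract one side of each square to obtain $m$ triples.

The simple graph that records which triples are adjacent is a minor of $H$. By Euler's formula it has $e\le3m+2\omega$ edges. By Turán's theorem it has an independent set of size at least $m^2/(m+2e)$. Absorb all other triples into $v_0$. The previous step yields

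$$\frac{m^2}{7m+4\omega}\le2\omega,\qquad\text{hence}\qquad s^2\le15\,\omega .$$

Thus the largest grid minor of $H$ has side at most $3\sqrt{15\omega}+3$.

By [18], there is an absolute constant $c$ such that every graph of Euler genus $g$ and treewidth greater than $c\,r(g+1)$ has an $r\times r$ grid minor. Together with the genus bound, this proves (b). ∎

### C. Geometric interpretation

For any non-negative weights on its nodes, a graph of treewidth $t$ has a set of at most $t+1$ nodes whose removal leaves components of at most half the total weight [19]. Consider any collection of $n$ tetrahedra in a leading triangulation, with adjacency through shared triangles. By Theorem 1, **removing at most $3\Delta$ tetrahedra cuts it into pieces of size at most $n/2$**. At degree $\omega$, it suffices to remove $O(\Delta(1+\omega)^{3/2})$ tetrahedra.

These bounds do not depend on $n$. By contrast, a cube in a regular three-dimensional lattice requires a cut of order $n^{2/3}$, and a square slab requires one of order $n^{1/2}$. No large region of either kind occurs at bounded degree. This holds graph by graph, so it is unaffected by the signs of the couplings or by multicritical tuning. It also holds at every order of a double-scaling expansion.

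## IV. Search for universality classes

Let $G$ be the large-$N$ two-point function, $\langle T_{abc}T_{def}\rangle=G\,\delta_{ad}\delta_{be}\delta_{cf}$. We replace $g_b$ by $z^{p(b)}g_b$, so that $z$ counts pairs of tetrahedra. Cutting an oriented line in a vacuum graph shows that the free energy $W=\lim N^{-3}\ln (Z/Z_{\rm free})$ obeys

$$2z\,W'(z)=G(z)-1 .\tag{3}$$

The susceptibility exponent is defined by $W_{\rm sing}\sim(z_c-z)^{2-\gamma}$.

The series $G-1$ is the sum of $\mathrm{wt}$ over leading graphs with two ordered external ports. The ports of each bubble are labelled, so graphs with ordered external ports have no symmetry factors.

### A. A closed system of equations

**Theorem 2.** For every finite $B$, the series $G-1$ is a component of the unique power-series solution of a finite polynomial system. In particular, $G(z)$ is algebraic for all values of the couplings, and all its singular exponents are rational.

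*Proof.* We adapt the usual recursive decomposition of series-parallel graphs so that it keeps track of boundary bubbles. We use the standard facts that subdividing an edge, or gluing two graphs along an edge, creates no $K_4$ minor [19].

*Networks.* Let $X$ be a leading graph with bubbles in $B$, whose external ports are ordered and marked $x$ or $y$. Define $X^+$ by attaching these ports to two new vertices $x$ and $y$ and adding the edge $xy$. We call $X$ a *network* if it has between 1 and $\Delta$ ports marked $x$, at most $\Delta$ ports marked $y$, and $X^+$ has no $K_4$ minor.

The *type* $\tau$ of a network is its boundary bubble, with the ordering and marking. There are finitely many types. Let $Y_\tau$ be the sum of $\mathrm{wt}$ over networks of type $\tau$.

Let type $0$ have two ports, both marked $x$. Closing a leading two-point graph with a node $T_{abc}T_{abc}$ gives a leading vacuum graph. By Theorem 1(a), every leading two-point graph is therefore a network of type $0$. Hence $G=1+Y_0$.

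*The pivot.* If $X$ has no $y$-port, its *pivot* $v$ is the node carrying the first external port.

Otherwise, some node separates $x$ from $y$ in $X^+-xy$. If none did, Menger's theorem would give two internally disjoint paths from $x$ to $y$. Their interiors would be joined inside the connected graph $X$, and together with the edge $xy$ this would be a $K_4$ minor. We take as pivot $v$ the separating node nearest to $x$.

*The pieces.* Let $X'$ be a component of $X-v$. It is adjacent to $v$ and to at most one of $x,y$. Re-mark its ports leading to $v$ as $x$-ports and its other external ports as $y$-ports. Order them as inherited from $v$ and from $X$.

Then $X'$ is a network. It is leading by Lemma 2, and it has at most $\Delta$ ports of each kind. If $X'$ is adjacent to a terminal, $X^+$ contains a path from $v$ to that terminal avoiding $X'$, so $X'^+$ is a minor of $X^+$. If it is adjacent to no terminal, $X'^+$ is a subgraph of $X^+$ with a pendant edge added.

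*Patterns.* The *pattern* of $X$ is the graph obtained by contracting each component of $X-v$ to a node. It is leading and has the same boundary as $X$. It has at most $\Delta+1$ nodes with at most $2\Delta$ ports each, so there are finitely many patterns. Each non-pivot node is adjacent only to $v$, and the following conditions hold.

1. No non-pivot node carries both an $x$-port and a $y$-port of $X$.
2. If there are no $y$-ports, the first external port lies on $v$.
3. If there are $y$-ports, then either $v$ carries an $x$-port or at least two other nodes do.

To see 3, suppose that a single component $X'$ carried all $x$-ports. As a network it would have a separating node of its own. That node would separate $x$ from $y$ before $v$ does.

*Reconstruction.* Conversely, take a leading pattern with these properties, and substitute arbitrary networks $X_k$ of the prescribed types. The result $X$ is leading by Lemma 2. Up to loops and parallel edges, $X^+$ is a subgraph of the triangle $xvy$ with the graphs $X_k^+$ glued along $vx$ or $vy$. It thus has no $K_4$ minor. Conditions 1–3 ensure that its pivot is $v$.

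The decomposition is therefore a bijection, and

$$Y_\tau=\sum_{\text{patterns of type }\tau}\big(-g_{b_v}z^{p(b_v)}\big)\prod_kY_{\tau_k}.\tag{4}$$

Every term on the right is divisible by $z$. So the power-series solution is unique, and the Jacobian of the system at $z=0$ is the identity. The solution is therefore algebraic. ∎

### B. A universal bound

For the rest of this section let all $g_b<0$, so that all weights are positive.

We use the standard skeleton expansion. A nontrivial two-point graph begins with a one-particle irreducible skeleton containing $n\ge2$ pairs of tensors. Arbitrary two-point graphs, possibly trivial, are inserted in its $n-1$ internal lines and in its outgoing line. By Lemma 2, the graph is leading exactly when all these parts are. Hence

$$G=1+A(u),\qquad u=zG,\qquad A(u)=\sum_{n\ge2}a_nu^n,\quad a_n\ge0 .\tag{5}$$

**Lemma 5.** $G(z)\le2$ at every $z\ge0$ where the series converges.

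*Proof.* Put $\kappa=zA'(u)$. Inside the radius of convergence, differentiating $u=z(1+A(u))$ gives $(1-\kappa)u'=G$. Hence $\kappa<1$, and

$$G-1=A(u)\le\tfrac12uA'(u)=\tfrac12\kappa G<\tfrac12G .$$

Monotone convergence extends the bound to the radius itself. ∎

### C. Critical exponents

Weight the leading two-point graphs with one marked tetrahedron by $\mathrm{wt}$. Let $\ell$ be the distance, along lines, from the first external port to the marked node. The Hausdorff dimension is defined by $\langle\ell\rangle\asymp\langle\text{volume}\rangle^{1/d_H}$ as $z\to z_c$. Here $\asymp$ means that the ratio stays between positive constants.

**Theorem 3.** Let $B$ be any finite set of interactions with all $g_b<0$, and suppose that there is at least one leading graph. Then the radius of convergence $z_c$ is positive and finite, and

$$G(z_c)-G(z)\sim c\,\sqrt{z_c-z},\qquad c>0 .$$

Thus $\gamma=1/2$. Moreover, $d_H=2$.

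We use the Drmota–Lalley–Woods theorem [20] in the following form. Consider a finite system $Y=\Psi(z,Y)$ of polynomials with non-negative coefficients and $\Psi(0,Y)=0$. Assume that it is not affine in $Y$, that its dependency graph is strongly connected, and that its solution has nonzero components. Then the components have a common radius $\rho$. Near $\rho$ each equals $\phi(z)-\psi(z)\sqrt{\rho-z}$, with $\phi,\psi$ analytic and $\psi(\rho)>0$.

*Proof that $\gamma=1/2$.* Theorem 2 gives $z_c>0$, and Lemma 5 gives $z_c<\infty$.

Delete from (4) all types with $Y_\tau=0$, and then all types on which $Y_0$ does not depend. For each remaining type there are constants $c_1,c_2>0$ and integers $k_1,k_2$ such that, coefficient by coefficient,

$$Y_0\ge c_1z^{k_1}Y_\tau,\qquad Y_\tau\ge c_2z^{k_2}Y_0 .\tag{6}$$

The first inequality follows from a chain of monomials in (4) leading from $0$ to $\tau$.

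For the second, fix one network of type $\tau$ and attach an arbitrary leading two-point graph to its first external port. This preserves the degree and the type. It creates no $K_4$ minor, since it amounts to subdividing and gluing along an edge. It is injective, because the fixed network can be located starting from its second external port.

By (6) and Lemma 5, every remaining $Y_\tau$ has radius $z_c$ and stays bounded there.

Choose a strongly connected set of types that depends on no other type. If its equations were affine, its solutions would be rational. By Pringsheim's theorem they would have a pole at $z_c$, contradicting boundedness. The quoted theorem therefore applies, and $Y_\tau'\asymp(z_c-z)^{-1/2}$ for these types.

Differentiating (6) gives $G'\asymp(z_c-z)^{-1/2}$. Since $G$ is algebraic, its Puiseux expansion starts as claimed. Eq. (3) gives $\gamma=1/2$.

*Proof that $d_H=2$.* The mean volume is of order $G''/G'\asymp(z_c-z)^{-1}$.

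Iterating the skeleton decomposition gives a chain of $L+1$ skeletons, ending in the one that holds the mark. This is the combinatorial content of

$$zG'=\frac{uA'(u)}{1-\kappa}.$$

Thus $L$ is geometric with parameter $\kappa$, and $\langle L\rangle\asymp(1-\kappa)^{-1}\asymp(z_c-z)^{-1/2}$. The skeleton sizes along the chain are independent, with law proportional to $na_nu^n$. Each step enters one of the $n$ insertions uniformly. All other insertions are independent unmarked graphs.

The identity $(1-\kappa)u''=2A'u'+zA''u'^2$ shows that $A''(u)$ stays bounded as $z\to z_c$. So the mean size of a skeleton in the chain is bounded.

For the lower bound, a step enters an internal line with probability at least $1/2$. When it does, every path to the mark visits that skeleton. Hence $\langle\ell\rangle\ge\langle L\rangle/2$.

For the upper bound, cross an unmarked insertion recursively: follow a simple path through its first skeleton, and then follow the outgoing line. The skeleton is one-particle irreducible, so this uses at most $n-1$ of its $n$ insertions. The mean number used is at most

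$$\frac{uA'-A}{G}=\kappa-1+\frac1G<\frac1G .$$

Near $z_c$ this is bounded away from 1. The recursion is thus subcritical, and a crossing has bounded mean length. Each skeleton of the chain therefore contributes a bounded mean length.

We conclude that $\langle\ell\rangle\asymp\langle L\rangle\asymp\langle\text{volume}\rangle^{1/2}$. ∎

## V. Dimensional reduction in the sextic model

For the 21 interactions of [1] the solution can be made explicit for all signs. In the notation of that paper, define the combinations of bare couplings

$$\mu_4=g^2_{4,2}+\sum_ig^{2,i}_{4,1},\qquad \mu_6=g^3_{6,3}+\sum_i\big(g^{3,i}_{6,1}+g^{2,i}_{6,1}+g^{3,i}_{6,2}\big),$$

$$\lambda_0=g^0_{4,1},\qquad\lambda_1=g^1_{6,2}+\sum_ig^{1,i}_{6,1},\qquad q=g^{0,p}_{6,1},\qquad w=g^{0,np}_{6,1}.$$

The couplings $\lambda_0$, $q$ and $w$ multiply the tetrahedron, the prism and the wheel $K_{3,3}$.

**Theorem 4.** The large-$N$ two-point function satisfies $G=1+2u\Phi'(u)$, where $u=zG$ and

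$$\Phi(u)=-\mu_4u^2-(\mu_6+3w)u^3+3w^2u^6-\tfrac12\ln(1+2qu^3)+\frac{2u^4(\lambda_0+\lambda_1u)^2}{1+8qu^3}.\tag{7}$$

Every singularity $z_c\ne0$ at which $G$ stays finite has $\gamma=1-1/m$ for an integer $m\ge2$. If $q=0$, there are no other singularities at finite $z_c\neq0$.

*Proof.* Eq. (7) is derived in the Appendix. It shows that $z=u/(1+2u\Phi'(u))$ is a nonconstant rational function of $u$. A singularity with finite $u_c$ is a critical point of this function. There $z-z_c\sim(u-u_c)^m$ for some $m\ge2$, and so $G-G_c\sim(z_c-z)^{1/m}$.

For $q=0$ and $\Phi\neq0$, the function $\Phi$ is a polynomial of degree at least two. Then $u\to\infty$ forces $z\to0$. ∎

These are the exponents of multicritical branched polymers [6]. As a check, keeping only $\lambda_0$ gives $G=1+16\lambda_0^2u^4$, the melonic equation of [8].

All four candidates of [1] lie in the subspace $q=w=0$. On this subspace the large-$N$ free energy equals that of an $O(N^3)$ *vector* model with potential $-N^3\Phi(T_{abc}T_{abc}/N^3)$. The tetrahedral interaction prevents an enhancement of the symmetry, but the free energy is dimensionally reduced all the same.

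## VI. The candidate for 3d quantum gravity

We now turn to the flow itself. As in [1], the tensors have size $N'$, and $N\le N'$ is the running scale, with $t=\ln N$. We add a regulator $\frac12\sum R_N(a,b,c)\,T_{abc}^2$ with $R_N\ge0$.

The wave-function renormalization $Z_N$ is the two-point vertex of the effective average action at a chosen value of the indices. The anomalous dimension is $\eta=-\partial_t\ln Z_N$. We keep all generated interactions, including the index-dependent ones.

**Theorem 5.** Suppose that the series $G$ converges at $z=1$ when every bare coupling is replaced by $-|g_b|$. Then, at leading order in $1/N'$ and for every regulator,

$$|Z_N-1|\le\tfrac12,\qquad\Big|\int_{t_1}^{t_2}\eta\,dt\Big|\le\ln3\quad\text{for all }t_1,t_2 .\tag{8}$$

If the bare tetrahedral coupling $\lambda_0$ is nonzero, the dimensionless renormalized one satisfies

$$\big|g^0_{4,1}(N)\big|\le\frac1{4|\lambda_0|}\Big(\frac N{N'}\Big)^{3/2}.\tag{9}$$

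*Proof.* In this proof $G$ and $W$ refer to the unregulated model with couplings $-|g_b|$.

The regulated propagator $1/(1+R_N)$ lies in $[0,1]$. So the regulator multiplies the amplitude of each graph by a number in $[0,1]$, whatever the external indices. Hence $|Z_N-1|$ is at most the unregulated self-energy $1-1/G$. By Lemma 5 this is at most $1/2$, which gives (8).

Let $Y_{\rm tet}$ be the sum of $|\mathrm{wt}|$ over leading graphs whose boundary is a given labelled tetrahedron. Closing these graphs with a tetrahedral node gives distinct leading vacuum graphs with a marked tetrahedral node. By (3),

$$|\lambda_0|\,Y_{\rm tet}\le|\lambda_0|\frac{\partial W}{\partial|\lambda_0|}\le\frac{G-1}4\le\frac14 .$$

The tetrahedron has four color-preserving automorphisms. The coefficient of this index structure in the four-point vertex is therefore $4\bar g^0_{4,1}$, and $4|\bar g^0_{4,1}|\le N'^{-3/2}Y_{\rm tet}$. Now use $g^0_{4,1}=N^{3/2}\bar g^0_{4,1}/Z_N^2$ and $Z_N\ge1/2$. ∎

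For positive weights, the hypothesis covers the whole convergent phase, including its critical surface.

A fixed point controls a continuum limit only if tuned trajectories stay near it for an arbitrarily long RG time. The four candidates of [1] have $\eta=-0.41,\,-0.59,\,-0.42$ and $-0.33$ in the full sextic truncation. By (8), a trajectory can keep $\eta\le-0.3$ only for a time $\Delta t<3.7$, however finely it is tuned. None of the four candidates therefore controls a continuum limit in this domain. For $\lambda_0\ne0$, Eq. (9) also excludes any other fixed point with nonzero tetrahedral coupling that a larger truncation might produce.

The tetrahedral candidate has couplings of both signs, and Theorem 5 does not exclude that it is reached from bare couplings outside this domain. Theorem 1 still applies there. Starting from any action (1), such a limit cannot be an extended three-dimensional geometry at any fixed order in $1/N$.

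## VII. Conclusions and outlook

For every polynomial $O(N)^3$-invariant action with canonical scaling, the leading graphs are series-parallel and the two-point function is algebraic. For positive weights the exponents are always $\gamma=1/2$ and $d_H=2$. In the sense of Sec. III C, this gives a negative answer to the question raised in [1] of whether the tetrahedral interaction leads to an extended three-dimensional continuum. Interactions of higher order do not change the answer.

The leading-order results extend to every rank $D\ge3$ with the scaling of [16], namely $d(b)=D-Dp/2-f/(D-1)$. The computation in Lemma 1 then gives

$$(D-1)\,\omega=\sum_{i<j}(k_{ij}+2h_{ij}),$$

and the parity argument needs only three of the colors. The proofs of Theorems 1(a), 2 and 3 are unchanged. They thus apply to all generalized melons.

Three possibilities for extended geometry lie outside our results:

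- interactions of unbounded size, where a single bubble could carry the geometry;
- limits in which the degree grows with the volume;
- scalings enhanced beyond (1), which produce planar maps at rank 4 [21] and are being explored at rank 3 [22].

We have also not proved convergence of the metric spaces to the continuum random tree, which Theorem 3 suggests.

## Appendix: Derivation of Eq. (7)

The leading graphs of the purely sextic model were identified in [13]. We give a short derivation from Theorem 1 that includes the quartic couplings and the combinatorial weights.

**Intermediate field.** Write the tetrahedral invariant as $T\cdot J$, with $J$ cubic in $T$. The prism is then $J\cdot J$. Following [11], we replace it by a vertex $N^{-3/2}\chi\cdot J$, where $\chi$ is an auxiliary tensor with propagator $-2q$. This preserves all amplitudes, and the new vertex is a canonically scaled tetrahedron.

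We use the two-particle irreducible (2PI) effective action, see [23]. It requires the leading vacuum graphs that stay connected when any two lines are cut.

**Graphs with one node.** Since $h_{ij}=0$, both ends of a loop lie on the same $(ij)$-cycle. The two ends of a multiple edge must therefore be paired. Iterating shows that each bubble in $\mu_4$ and $\mu_6$ has exactly one leading pairing. Bubbles with half-integer $d$ have none.

Every pairing of the wheel joins two adjacent ports. Contracting such a pair gives a quartic melon at degree zero, which forces the rest of the pairing. Each of the nine edges thus lies in exactly one leading pairing, made of three edges. So the wheel has three leading pairings.

**Nodes in larger graphs.** In a 2PI graph, every proper nonempty set of nodes is left by an even number of lines, hence by at least four. A node has at most six ports, so there is no cut node.

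Contract a node $v$ with its loops, and contract all the other nodes. Lemma 3 shows that the boundary of $v$ has $f=3$. With six ports, $v$ is a wheel. With four ports the boundary is a tetrahedron, so $d(b_v)$ is a half-integer. Then $v$ is either a tetrahedron, or a bubble in $\lambda_1$ whose multiple edge is closed by a loop. After contracting the loops, only tetrahedra and wheels remain.

**There are at most two nodes.** Suppose that there are at least three. A simple graph without a $K_4$ minor has a vertex of degree at most two [19]. So some node $v$ has exactly two neighbours $x,y$. Split the other nodes into two connected sets containing $x$ and $y$, and contract them.

Each jacket of the resulting three-node graph has two triangular regions, and all other regions are digons. Hence $n_i+n_j=2$, and there is exactly one triangular face of each color. So exactly three edges of $b_v$ join its ports towards $x$ to its ports towards $y$.

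In the tetrahedron and in the wheel, every three-edge cut isolates a single port. We may thus assume that $v$ sends one line to $y$ and all others to $x$.

If $x$ and $v$ have the same valence, the pair is left by only two lines. This contradicts 2PI. Otherwise $v$ is a tetrahedron and $x$ is a wheel. Apply the same argument at $x$, with the two connected sets $\{v\}$ and the remaining nodes. It gives a three-edge cut of the wheel with three ports on each side, which does not exist.

**Graphs with two nodes.** For two such nodes joined by $k$ lines, Eq. (2) gives $\omega=3k/2-F$. The degree vanishes exactly when the lines define a color-preserving isomorphism. There are four of these for tetrahedra and six for wheels.

**The effective action.** Set $z=1$. Let $G$, $M$ and $Q$ be the full $TT$, $T\chi$ and $\chi\chi$ propagators, and put $\lambda=\lambda_0+\lambda_1G$. The tetrahedral vertices combine into $(\lambda T+\chi)\cdot J$. Up to a constant, the 2PI effective action divided by $N^3$ is

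$$\frac G2-\frac Q{4q}-\frac12\ln(GQ-M^2)+\mu_4G^2+(\mu_6+3w)G^3-3w^2G^6-\frac{G^3}2\big(\lambda^2G+2\lambda M+Q\big)-\frac{3G^2}2(\lambda G+M)^2 .$$

The last two terms come from the identity automorphism and from the three other automorphisms of the tetrahedron.

Substitute $Q=E+M^2/G$. The terms involving $E$ and $M$ become

$$-\frac12\ln E-\frac{1+2qG^3}{4q}\,E-\frac{M^2}{4qG}-2G^2(\lambda G+M)^2 .$$

They are stationary at

$$E=-\frac{2q}{1+2qG^3},\qquad M=-\frac{8q\lambda G^4}{1+8qG^3}.$$

Up to a constant, the effective action reduces to $\frac12G-\frac12\ln G-\Phi(G)$, with $\Phi$ as in (7). Stationarity in $G$ gives $G=1+2G\Phi'(G)$. Restoring $z$ replaces $G$ by $u=zG$ on the right-hand side. ∎
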